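\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{{\bf n}}
\DeclareMathOperator{\tr}{tr}
\newenvironment{claim}[1]{\medskip\begin{quote}{\bf Claim #1: }\it}{\end{quote}}

\begin{document}

\title[Uniqueness for fully nonlinear conformal equations]
{A short proof of uniqueness for fully nonlinear conformal equations on the hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that a conformal metric on the hemisphere of dimension $n\geq 2$ is round if it solves an elliptic equation in the eigenvalues of its Schouten tensor and has constant boundary mean curvature. The same argument gives rotational symmetry on annuli with minimal boundary. These theorems are due to Li--Li and Cavalcante--Espinar. Our proof maximizes one difference quotient over a compact set and applies Hopf's maximum principle on a smooth spherical cap.
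\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Yamabe problem on a compact manifold with boundary asks for a conformal metric of constant scalar curvature whose boundary has constant mean curvature. Its model case is the closed hemisphere
$$\Sp^n_+=\{x\in\R^{n+1}\,:\ |x|=1,\ x_{n+1}\geq 0\}$$
with the round metric $g_0$. There Escobar \cite{E} proved that every solution of positive scalar curvature is round.

For $n\geq3$, the scalar curvature $R(g)$ is a multiple of the trace of the Schouten tensor
$${\rm Sch}_g=\frac1{n-2}\Big({\rm Ric}_g-\frac{R(g)}{2(n-1)}\,g\Big).$$
Let $\lambda(p)\in\R^n$ be the vector of eigenvalues of $g^{-1}{\rm Sch}_g$ at $p$, and let $h(g)$ be the mean curvature of the boundary. Replacing the trace by another symmetric function leads to the following problem, posed by A. Li and Y.Y. Li \cite{LL}. Given an elliptic pair $(f,\Gamma)$ and $c\in\R$, find $g=e^{2\rho}g_0$ with
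\begin{equation}\label{p1}
\left\{\begin{array}{ll}
f(\lambda(p))=1,\quad \lambda(p)\in\Gamma, & p\in\Sp^n_+,\\[2mm]
h(g)=c & \text{on }\partial\Sp^n_+.
\end{array}\right.
\end{equation}
Here we call $(f,\Gamma)$ \emph{elliptic} if
\begin{enumerate}
\item[(i)] $\Gamma\subset\R^n$ is open and symmetric, and $\Gamma+[0,\infty)^n\subset\Gamma$;
\item[(ii)] $f\in C^1(\Gamma)$ is symmetric, and $\partial_if>0$ for every $i$;
\item[(iii)] $f(\lambda_0,\dots,\lambda_0)=1$ for some $\lambda_0>0$ with $(\lambda_0,\dots,\lambda_0)\in\Gamma$.
\end{enumerate}
No concavity or homogeneity is required. We give a new proof of the main theorem of Cavalcante and Espinar \cite{CE}.

\begin{theorem}\label{th1}
If $\rho\in C^2(\Sp^n_+)$ solves \eqref{p1}, then $g=(2\lambda_0)^{-1}\Phi^*g_0$ on $\Sp^n_+$ for a M\"obius transformation $\Phi$ of $\Sp^n$.
\end{theorem}

\begin{remark}
{\it The dilation factor $(2\lambda_0)^{-1}$ is left implicit in the statement in \cite{CE}. In that paper $\Gamma$ is a component of $\{f>0\}$ containing the positive cone, and (ii) and (iii) are assumed, along with further conditions that we do not need. Such pairs satisfy (i). Indeed, $\Gamma$ is symmetric, $f$ vanishes on $\partial\Gamma$, and $f$ does not decrease along a ray in $\Gamma$ with direction in $[0,\infty)^n$, so this ray never reaches $\partial\Gamma$. Since $f=0$ on $\partial\Gamma$, the first line of \eqref{p1} also holds up to the boundary as soon as it holds in the interior.}
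\end{remark}

Two kinds of proof are known. Cavalcante and Espinar represent $g$ by a hypersurface of $\mathbb H^{n+1}$ as in \cite{EGM}. They locate its boundary, prove that it is embedded, and apply Alexandrov reflection \cite{A}. Earlier, Li and Li had obtained the classification for $n\geq3$, with a slightly different notion of ellipticity, from a Liouville theorem on the half-space; see \cite[Theorem 1.4 and Corollary 1.1]{LL0} and \cite{LL}. Chu, Li and Li \cite{CLL} extended the half-space theory to $n\geq2$ and to optimal cones. These papers use the method of moving spheres \cite{LZhu}. In that method one starts the spheres, continues them to a critical position while controlling the point at infinity, and identifies the solution from the resulting symmetries. Li and Li finish with a separate theorem on radial solutions \cite[Theorem 1.6]{LL0}. In both approaches the mirror meets the boundary in a corner, where one needs a refinement of Hopf's lemma, as in \cite{S} or \cite[Lemma 10.1]{LZ}.

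Our proof also rests on reflection, and it goes as follows. Write $g=v^{-2}g_0$ and extend $v$ to a function $V$ on the half-space $\{z_{n+1}\geq0\}$, homogeneous of degree one. After a normalization, we show that $V$ increases with $|z|$ on every horizontal hyperplane. If it does not, we take the steepest horizontal chord on which this fails. The chord determines a reflection, the maximum principle shows that the reflection is an isometry of $g$, and this produces a steeper chord. Hence $v$ is radial, and a Gronwall inequality identifies it.

The extremal problem is compact, so there is no continuity argument and no point at infinity. There is no corner either: the boundary condition is $\partial_\nu v=c$, so for every $c$ the \emph{difference} of two solutions extends evenly to a $C^2$ function. Even extension of the solution itself, when $c=0$, is standard (see \cite{CLL}). The use of an extremal pair of points is in the spirit of the two-point estimates surveyed in \cite{An}. We make no claim about the half-space theorems of \cite{LL,CLL}, which allow a singular point on the boundary.

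The argument also covers the second theorem of \cite{CE}. Let $\n=e_{n+1}$ be the north pole. For $0<r<\pi/2$, let $\mathbb A(r)$ be the closed annulus of points of $\Sp^n_+$ at distance at least $r$ from $\n$.

\begin{theorem}\label{th2}
Let $\rho\in C^2(\mathbb A(r))$. Suppose that $g=e^{2\rho}g_0$ satisfies $f(\lambda)=1$, $\lambda\in\Gamma$, on $\mathbb A(r)$, and $h(g)=0$ on both boundary components. Then $g$ is rotationally symmetric.
\end{theorem}

Both theorems hold for $n=2$ with the same proofs, as explained in Section \ref{s5}. For the Liouville equation, these cases go back to Hang--Wang \cite{HW} and Jim\'enez \cite{J}.

\section{Reflections and Comparison}\label{s2}

Put $v=e^{-\rho}$. The usual formulas for a conformal change of metric give
\begin{equation}\label{A}
g^{-1}{\rm Sch}_g=A[v]:=v\nabla^2v+\tfrac12\big(v^2-|\nabla v|^2\big)I,
\qquad h(g)=\partial_\nu v .
\end{equation}
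Derivatives are taken with respect to $g_0$, and $\nu=e_{n+1}$ is the inward normal along the equator. (The opposite sign convention for $h$ only replaces $c$ by $-c$.) By a \emph{solution} on a relatively open subset of $\Sp^n_+$ we mean a positive $C^2$ function $v$ for which $g=v^{-2}g_0$ satisfies \eqref{p1} on that subset. Pulling back $g$ by a M\"obius transformation of $\Sp^n_+$ takes solutions to solutions.

Extend $v$ to the half-space $\{z_{n+1}\geq0\}\subset\R^{n+1}$ by
$$V(z)=|z|\,v(z/|z|),\qquad V(0)=0.$$
Let $e$ be a horizontal unit vector, that is, $e\perp\n$, and let $0<t<1$. For $x\in\Sp^n$ set $\sigma_t(x)=2(x\cdot e-t)/(1-t^2)$. Expanding the squares gives
\begin{equation}\label{sigma}
|x-\sigma_t(x)e|=1-t\sigma_t(x)=\frac{|x-te|^2}{1-t^2}.
\end{equation}
The inversion with center $e/t$ and radius $\sqrt{t^{-2}-1}$ therefore acts on $\Sp^n$ by
$$R_t(x)=\frac{x-\sigma_t(x)e}{1-t\sigma_t(x)},\qquad R_t^*g_0=(1-t\sigma_t)^{-2}g_0 .$$
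It preserves $\Sp^n_+$ and fixes $\{x\cdot e=t\}$. Thus $R_t^*g=v_t^{-2}g_0$, where
\begin{equation}\label{vt}
v_t(x)=V\big(x-\sigma_t(x)e\big),
\end{equation}
and $v_t$ is a solution near $x$ whenever $v$ is a solution near $R_t(x)$.

Next we linearize the equation, in a way that needs no convexity of $\Gamma$.

\begin{lemma}\label{lin}
Let $v_1,v_2$ be positive $C^2$ functions satisfying the first line of \eqref{p1} on a compact set $K\subset\Sp^n_+$, and let $w=v_1-v_2$. There are constants $m,M,C>0$ and, at each point of $K$, a symmetric endomorphism $a$ with $mI\leq a\leq MI$ such that
\begin{equation}\label{ineq}
|\tr(a\nabla^2w)|\leq C\big(|w|+|\nabla w|\big).
\end{equation}
\end{lemma}

\begin{proof}
Split $A[v_1]-A[v_2]=P-Q$ into its positive and negative parts, and put
$$B=A[v_1]+Q=A[v_2]+P.$$
List eigenvalues in increasing order. By the min-max principle, the vectors $\lambda(B)-\lambda(A[v_1])$ and $\lambda(B)-\lambda(A[v_2])$ have nonnegative entries. These entries add up to $\tr Q$ and $\tr P$ respectively. By (i), the segments from $\lambda(A[v_j])$ to $\lambda(B)$ lie in a fixed compact subset of $\Gamma$, on which $0<m\leq\partial_if\leq M$. The mean value theorem gives $\mu_1,\mu_2\in[m,M]$ with
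$$\mu_1\tr Q=f(\lambda(B))-1=\mu_2\tr P .$$
Let $a$ be $\mu_2I$ on the range of $P$ and $\mu_1I$ on its orthogonal complement. Then $\tr\big(a(P-Q)\big)=0$. By \eqref{A} we have $P-Q=v_1\nabla^2w+O(|w|+|\nabla w|)$, and \eqref{ineq} follows.
\end{proof}

We use Hopf's strong maximum principle and boundary lemma in the following form \cite[Lemma 3.4 and Theorem 3.5]{GT}. \emph{If a $C^2$ function $w\geq0$ satisfies \eqref{ineq} on a connected open set, with $mI\leq a\leq MI$, then $w\equiv0$ or $w>0$ there. In the second case, $\nabla w\neq0$ at every smooth boundary point where $w$ is differentiable and vanishes.} No continuity of $a$ is required.

\begin{lemma}\label{hopf}
Let $D=\{x\in\Sp^n_+:\ x\cdot e\geq t\}$, and let $v_1,v_2$ be solutions near a point $p\in D$. Suppose that $w=v_1-v_2$ is nonnegative in $D$ near $p$, and that $w(p)=0$. If $p\cdot e=t$, suppose also that $\nabla w(p)=0$. Then $w$ vanishes in a neighborhood of $p$ in $D$.
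\end{lemma}

\begin{proof}
On the equator $\partial_\nu w=c-c=0$, so the tangential derivatives of $\partial_\nu w$ vanish there too. Hence the even extension of $w$ across the equator is $C^2$, and by Lemma \ref{lin} it satisfies \eqref{ineq} near $p$. The double of $D$ is the round cap $\{x\in\Sp^n:\ x\cdot e\geq t\}$, which has smooth boundary. Apply Hopf's results in this cap near $p$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

The main step is the following proposition. It allows $v(\n)=0$, which will be used for the annulus.

\begin{proposition}\label{sym}
Let $v$ be continuous on $\Sp^n_+$, positive on $\Sp^n_+\setminus\{\n\}$, and a solution on $\{v>0\}$. Suppose that
\begin{equation}\label{norm}
v(x)\geq v(\n)\,x_{n+1}\quad\text{for all }x\in\Sp^n_+ .
\end{equation}
Then $v$ depends only on $x_{n+1}$.
\end{proposition}

We will prove that
\begin{equation}\label{mono}
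z_{n+1}=z'_{n+1}\geq0\ \text{ and }\ |z|>|z'|\quad\Longrightarrow\quad V(z)>V(z').
\end{equation}
This suffices. If $x\neq y$ in $\Sp^n_+$ have the same height, apply \eqref{mono} with $z=x$ and with $z'\to y$ along the segment $[x,y]$. This gives $v(x)\geq v(y)$, and the reverse inequality follows by symmetry.

Suppose that \eqref{mono} fails for some $z,z'$, and fix the horizontal unit vector $e=(z-z')/|z-z'|$. A \emph{chord} is a pair $(z,s)$ with $z\neq0$, $z_{n+1}\geq0$ and $s\geq0$. It stands for the segment from $z-se$ to $z$. Set
$$\tau(z,s)=\frac{|z|-|z-se|}{s},\qquad \delta(z,s)=\frac{V(z)-V(z-se)}{s}.$$
For $s=0$ these are the derivatives in the direction $e$; we only use $\delta$ where $\tau>0$. Both functions are unchanged when $(z,s)$ is multiplied by a positive number. We call $\tau$ the \emph{slope}, and we call a chord \emph{bad} if $\tau>0$ and $\delta\leq0$. By assumption there is a bad chord.

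\begin{claim}{A}
There is a bad chord $(p,s_0)$ of maximal slope $t$, with $p\in\Sp^n_+$ and $0<t<1$.
\end{claim}

\begin{proof}[Proof of Claim A]
By scaling, we need only consider chords $(x,s)$ with $|x|=1$. For these
$$\tau(x,s)=\frac{2x\cdot e-s}{1+|x-se|},\qquad \tau(x,s)\leq x\cdot e,$$
where the inequality is the convexity of the norm. So, for $\varepsilon>0$, the set $\{\tau\geq\varepsilon\}$ is a compact subset of $(\Sp^n_+\setminus\{\n\})\times[0,2]$. The function $\delta$ is continuous on it, because $V$ is continuous everywhere and $C^1$ near $x$. Hence the maximum $t\in(0,1]$ is attained. If $t=1$, then $p=e$ and $s_0\leq1$. Homogeneity then gives $\delta(p,s_0)=V(e)>0$, so the chord is not bad.
\end{proof}

\begin{claim}{B}
Every chord of slope $t$ has $\delta=0$.
\end{claim}

\begin{proof}[Proof of Claim B]
Let $D=\{x\in\Sp^n_+:\ x\cdot e\geq t\}$. Solving $\tau(x,s)=t$ for $s$ and using \eqref{sigma}, we see that the chords of slope $t$ with $|x|=1$ are exactly $(x,\sigma_t(x))$, $x\in D$. By \eqref{vt},
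\begin{equation}\label{factor}
w:=v-v_t=\sigma_t\, d\quad\text{on }D,\qquad\text{where } d(x)=\delta(x,\sigma_t(x)).
\end{equation}
If $x\cdot e>t'>t$, the chord $(x,\sigma_{t'}(x))$ has slope $t'$, so it is not bad and has $\delta>0$. Letting $t'\to t$ and using the continuity of $d$, we get $d\geq0$ on $D$. On the other hand $d(p)=\delta(p,s_0)\leq0$. Thus $w\geq0$ on $D$ and $d(p)=w(p)=0$. If $p\cdot e=t$, then both factors in \eqref{factor} vanish at $p$, so $\nabla w(p)=0$.

At any zero of $w$ in $D$ we have $v_t=v>0$, so $v$ and $v_t$ are both solutions nearby. By Lemma \ref{hopf}, $w$ vanishes in $D$ near $p$, and also near each of its zeros in the connected set $D\cap\{x\cdot e>t\}$. Hence $w\equiv0$ on $D$, and so $d\equiv0$.
\end{proof}

\begin{claim}{C}
There is a bad chord of slope greater than $t$.
\end{claim}

\begin{proof}[Proof of Claim C]
Let $b=2t/(1-t^2)$ and $z=\n+be$. Then $\tau(z,b)=(\sqrt{1+b^2}-1)/b=t$. By Claim B and \eqref{norm},
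$$V(z)=V(\n)\leq V\big(\n+\tfrac b2e\big),$$
that is, $\delta(z,b/2)\leq0$. Since $s\mapsto|\n+se|$ is strictly convex, $\tau(z,b/2)>\tau(z,b)=t$.
\end{proof}

Claim C contradicts Claim A, and Proposition \ref{sym} is proved. Now let $v$ be a solution on all of $\Sp^n_+$.

\begin{claim}{D}
After a M\"obius transformation of $\Sp^n_+$, the function $v$ depends only on $x_{n+1}$.
\end{claim}

\begin{proof}[Proof of Claim D]
The function $v/x_{n+1}$ tends to $+\infty$ at the equator, so it attains its minimum at an interior point. If this point is not $\n$, it equals $R_t(\n)$ for suitable $e$ and $t$, because $R_t(\n)$ is a positive multiple of $\n+\frac{2t}{1-t^2}e$. By \eqref{vt}, $v_t/x_{n+1}=(v/x_{n+1})\circ R_t$. Replacing $v$ by $v_t$ if necessary, we may assume that the minimum is attained at $\n$. This is \eqref{norm}, so Proposition \ref{sym} applies.
\end{proof}

Define $q=\alpha+\beta x_{n+1}$ by $\alpha+\beta=v(\n)$ and $\alpha-\beta=2\lambda_0/v(\n)$. Then $q>0$ on $\Sp^n$. From $\nabla^2x_{n+1}=-x_{n+1}I$ we get
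$$A[q]=\tfrac12(\alpha^2-\beta^2)I=\lambda_0I,$$
so $q$ satisfies the first line of \eqref{p1}.

\begin{claim}{E}
$v=q$.
\end{claim}

\begin{proof}[Proof of Claim E]
The difference $w=v-q$ is a function of the distance $r\in[0,\pi/2]$ to $\n$, with $w(0)=w'(0)=0$. Its Hessian has eigenvalue $w''$ in the radial direction and $w'\cot r$ in the others. Along a meridian, Lemma \ref{lin} therefore gives
$$w''=-k(r)\,w'\cot r+O(|w|+|w'|),\qquad k(r)>0 .$$
Since $\cot r\geq0$, the function $E=w^2+(w')^2$ satisfies $E'\leq C'E$ on $(0,\pi/2]$ for a constant $C'$. As $E(0)=0$, we conclude that $E\equiv0$.
\end{proof}

Finally, in stereographic coordinates $y$ centered at $\n$,
$$q^{-2}g_0=\frac{4\,|dy|^2}{\big((\alpha+\beta)+(\alpha-\beta)|y|^2\big)^2}=\frac1{2\lambda_0}\,\Phi^*g_0,
\qquad \Phi(y)=\frac{\sqrt{2\lambda_0}}{v(\n)}\,y .$$
Undoing the transformation of Claim D completes the proof of Theorem \ref{th1}. \qed

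\section{Proof of Theorem \ref{th2}}\label{s4}

As in \cite{CE}, we extend the solution by repeated reflection. Write
$$x=(\omega/\cosh\theta,\ \tanh\theta),\qquad \theta\geq0,\quad\omega\in\Sp^{n-1}.$$
Then $\mathbb A(r)=\{0\leq\theta\leq T\}$ for some $T>0$, and
$$g=u^{-2}\big(d\theta^2+g_{\Sp^{n-1}}\big),\qquad u=v\cosh\theta .$$
The slices of the cylinder are totally geodesic, so the boundary condition says that $\partial_\theta u=0$ at $\theta=0$ and $\theta=T$. Even reflection in the slices $\theta=jT$, $j\geq1$, extends $u$ to a positive, $2T$-periodic $C^2$ function on $\{\theta\geq0\}$.

These reflections are M\"obius transformations of $\Sp^n$. Hence $v=u/\cosh\theta$ is a solution on $\Sp^n_+\setminus\{\n\}$, with $c=0$. Since $u$ is bounded, $v$ extends continuously by $v(\n)=0$. Condition \eqref{norm} is then trivial, and Proposition \ref{sym} shows that $v$ depends only on $x_{n+1}$. \qed

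\section{The two dimensional case}\label{s5}

When $n=2$, the first formula in \eqref{A} is taken as the definition of the Schouten tensor of $g=v^{-2}g_0$, as in \cite{CE}. Its trace is the Gaussian curvature, and $h(g)$ is the geodesic curvature of the boundary. In stereographic coordinates, with $g=e^{2\varphi}|dy|^2$, the endomorphism $A[v]$ is the M\"obius Hessian
$$e^{-2\varphi}\big(-D^2\varphi+D\varphi\otimes D\varphi-\tfrac12|D\varphi|^2I\big).$$
Its eigenvalues satisfy $\lambda_{\Psi^*g}=\lambda_g\circ\Psi$ for every M\"obius transformation $\Psi$; see \cite{LLL} and \cite[\S1.1]{CLL}. This invariance and \eqref{A} are the only properties of the Schouten tensor used above, so we obtain the following.

\begin{theorem}
Theorems \ref{th1} and \ref{th2} hold for $n=2$. In particular, if $\lambda_0=1/2$, every solution of \eqref{p1} on $\Sp^2_+$ is isometric to the geodesic disc of radius ${\rm arccot}(c)\in(0,\pi)$ in the unit sphere.
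\end{theorem}

\end{document}
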